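\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CA}{{\cal A}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CW}{{\cal W}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\Large\bf Winding states at all loops and exact thermal duality\\[2mm]
in noncommutative field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\centerline{\bf ABSTRACT}
\vspace{3mm}
\noindent
The two-loop nonplanar free energy of a thermal noncommutative field theory
contains `winding states' and shows traces of a T-duality in which $\theta$
replaces the string scale. We extend the open string derivation of these states
to any number of handles and boundaries, and we make the duality exact. Every
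vacuum graph at inverse temperature $\beta$ equals its dual graph at
$2\pi\theta/\beta$, once the times of the vertices are exchanged with the Wilson
lines of the faces. The winding states are the Matsubara modes of the dual field.
Without this exchange, the Matsubara sums are dual only for graphs with one vertex
and one face, which in the $\phi^4$ theory singles out the known two-loop graph.
In the presence of cutoffs the duality also holds nonperturbatively, and we give a
massless four-dimensional model whose partition function is invariant at every
coupling.
\vspace{8mm}

A constant magnetic $B$ field turns the low energy dynamics of a D-brane into a
field theory on a space with $[x^1,x^2]=i\theta$ \cite{sw}. Although the string
length has been sent to zero, this field theory keeps several traits of strings,
the best known being UV/IR mixing \cite{mvs}. Another appears at a temperature
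$T=1/\beta$. Fischler et al.\ \cite{fisch} found that the two-loop nonplanar free
energy of the $\phi^4$ theory contains states whose energies grow with $\beta$, as
those of winding strings do. They noticed that one sector of this graph, with zero
momentum along the commuting space direction, is invariant under
\begin{equation}
 \beta\ \longrightarrow\ \beta^*=\frac{2\pi\theta}{\beta}\,, \label{dual}
\end{equation}
and they left open whether the invariance persists at higher orders. Kiem, Park
and Sato \cite{kps} derived the winding states from open string worldsheets with
one handle and one boundary. In one region of moduli space their thermal sum is
approximately a closed string torus partition function. This supports the proposal
of \cite{iikk} that $\theta$ acts as an effective string scale,
$2\pi\alpha'_{\rm eff}=\theta$.

In this note we remove both the restriction to two loops and the approximation.
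After computing the thermal sector on an arbitrary worldsheet, we establish four
statements. (I) For a graph of genus $g$, the sum over windings around the handles
is a deformation of the genus $g$ closed string sum with
$\alpha'_{\rm eff}=\theta/2\pi$, and the Moyal phases give the deformation
parameters an explicit weight that peaks at zero. (II) The map (\ref{dual}) is an
exact duality between each ribbon graph and its dual. It exchanges the positions of
the vertices with the Wilson lines and masses carried by the faces. (III) If this
exchange is omitted, the duality of the Matsubara sums fails for every graph with
more than one vertex or more than one face. Statements (II) and (III) answer the
question of \cite{fisch} graph by graph. (IV) With a cutoff on the Schwinger
parameter and on the area of the interaction region, the duality is an identity
between convergent integrals at arbitrary coupling.

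It is useful to compare with the approach of \cite{arcioni}, where one thermal loop
at a time is traded for the exchange of a tower of winding fields. For a general
loop those fields could not be given ordinary Feynman rules. Here all lines of the
graph are transformed together, and ordinary Feynman rules result. Several
ingredients come from elsewhere. The $B$ dependence of multiloop string amplitudes
is taken from \cite{crs}. Gross and Klebanov \cite{gk} showed that graph duality
implements T-duality in the vortex-free sector of matrix quantum mechanics. The
behavior of the zero temperature Moyal factor under graph duality follows from
\cite{krtw}, and the energy matrix used below is that of discrete Riemann surfaces
\cite{period}. The proof of (IV) uses the Hubbard--Stratonovich method of
\cite{bh}, whose relation to graph duality is explained in \cite{gm}. Related
position--momentum correspondences appear in \cite{bilocal,ls}; the duality of
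\cite{ls} needs a background field and does not act on the temperature. Our point
is that a single inversion of the Schwinger parameter dualizes the Moyal plane and
the thermal circle together, and that the first of these fixes the scale of the
second.

We begin on the worldsheet. There is one noncommutative plane with $\theta>0$, the
open string metric is Euclidean, and time is a circle of circumference $\beta$
perpendicular to the $B$ field. We write
\begin{equation}
 r=\frac{\beta}{\sqrt{2\pi\theta}}\,,
\end{equation}
so that (\ref{dual}) reads $r\to1/r$. Let $\Sigma_0$ be an oriented worldsheet with
$g$ handles and $F\ge1$ boundaries. Its first homology has rank $L=2g+F-1$ and
carries the intersection form $I$. The time coordinate obeys the Neumann condition,
and its topological sectors are labeled by $w\in H^1(\Sigma_0,\Z)$. Let $\CH(w)$ be
the least Dirichlet energy $\int|\omega|^2$ of a closed one-form in the class $w$.
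The classical action of the sector is $\beta^2\CH(w)/4\pi\alpha'$, and the
fluctuations do not depend on $w$. Define a positive quadratic form on
$H_1(\Sigma_0,\R)$ by
\begin{equation}
 S=\frac{2\pi\alpha'}{\theta}\,\CH^{-1}.
\end{equation}
Suppose that the boundary $f$ lies on a brane with Wilson line $e^{2\pi i\alpha_f}$,
and let $w_f$ be its winding number. The compactification multiplies the integrand
per unit length by
\begin{align}
 \CW&=\sum_{w\in H^1(\Sigma_0,\Z)}
 \exp\Big[-\pi r^2S^{-1}(w)+2\pi i\sum_f\alpha_fw_f\Big]\nonumber\\
 &=\frac{\sqrt{\det S}}{r^{L}}\sum_{n\in H_1(\Sigma_0,\Z)}
 \exp\Big[-\frac{\pi}{r^2}\,S(n+\partial\alpha)\Big], \label{W}
\end{align}
where $\partial\alpha=\sum_f\alpha_f\,\partial f$ and the second line is the Poisson
resummation of the first. It is a sum over Matsubara frequencies
$2\pi(n+\partial\alpha)/\beta$ with the Schwinger matrix $\theta S/2$. This matrix
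is $2\pi\alpha'\,{\rm Im}\,\tau$, with $\tau$ the period matrix of the doubled
surface. The string and the field theory thus have the same temperature; the
shrinking radius used in \cite{kps} is the T-dual of ours.

At fixed open string metric and coupling, $\theta$ enters a vacuum amplitude only
through a phase in the Gaussian integral over the loop momenta, and this phase is
given by the intersection form \cite{crs}. The noncommutative plane therefore
contributes
\begin{equation}
 \int\prod_{l=1}^L\frac{\theta\,d^2p_l}{2\pi}\,
 \exp\Big[-\frac\theta2\big(S(p^1)+S(p^2)\big)+i\theta\,I(p^1,p^2)\Big]
 =\frac{1}{\det(S+I)}\,. \label{moyal}
\end{equation}
To see this, integrate over $p^1$ and then over $p^2$, using
$S+I^TS^{-1}I=(S-I)S^{-1}(S+I)$.

The decoupling limit is a degeneration onto a connected ribbon graph $G$ with $V$
vertices, $E\ge1$ edges and $F$ faces (see \cite{tourkine} for such limits in
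general). Replace each vertex by a fixed disc and each edge by a flat strip of width
$\pi$ and length $t_e/\alpha'$. For every cycle $\gamma\in H_1(G,\R)\subset\R^E$,
\begin{equation}
 \sum_et_e\gamma_e^2\ \le\ \pi\alpha'\,\CH^{-1}(\gamma)\ \le\
 \sum_et_e\gamma_e^2+C\alpha'|\gamma|^2, \label{degen}
\end{equation}
with $C$ independent of $\alpha'$. Indeed, any $x\in\R^E$ representing $w$ defines a
closed one-form that vanishes on the discs and is constant on the strips. Its energy
is $\pi\alpha'\sum x_e^2/t_e$, and passing to the inverse forms gives the first
inequality. For the second, represent $\gamma$ by a divergence-free current, tangent
to the boundary, uniform on the strips and extended over the discs in a fixed way.
Its energy is $\sum t_e\gamma_e^2/\pi\alpha'+O(|\gamma|^2)$. By the Cauchy--Schwarz
inequality this bounds $\CH^{-1}(\gamma)=\sup_w w(\gamma)^2/\CH(w)$. Hence, as
$\alpha'\to0$,
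\begin{equation}
 S(\gamma)\ \longrightarrow\ \sum_es_e\gamma_e^2\,,\qquad s_e=\frac{2t_e}{\theta}\,.
 \label{limit}
\end{equation}
The oscillator and ghost factors depend on neither $\beta$ nor $\theta$. They supply
masses and couplings as in \cite{crs,kps}, and we have nothing to add to their
treatment. From now on $S$ denotes the limit (\ref{limit}), and all statements
concern field theory.

To see the duality we need Feynman rules that treat vertices and faces alike. Take a
Hermitian $N\times N$ scalar on $S^1_\beta\times\R^d\times\R^2_\theta$, with time
$\beta u$ and commuting coordinates $z\in\R^d$. Color $a$ has a Wilson line
$\alpha_a$ and a transverse position $y_a\in\R^{d'}$, which gives $\phi_{ab}$ the
mass $|y_a-y_b|/\theta$. Functions on the Moyal plane are operators on $L^2(\R)$,
expanded in $W(p)=e^{ip\cdot\hat x}$. Define
\begin{align}
 k_c(u,\alpha)&=c^{1/4}\sum_{n\in\Z}e^{-\pi c(n+\alpha)^2+2\pi i(n+\alpha)u},
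 \nonumber\\
 K^r_s(u,\alpha,z,y)&=k_{s/r^2}(u,\alpha)\,
 \exp\Big[-\frac{z^2}{2\theta s}-\frac{s\,y^2}{2\theta}\Big],\nonumber\\
 M_s&=\sqrt s\int\frac{\theta\,d^2p}{2\pi}\,e^{-\theta sp^2/2}\,W(p)\otimes W(-p).
\end{align}
We allow any propagator of the form
\begin{multline}
 \big\langle\phi_{ab}(u,z)\otimes\phi_{b'a'}(u',z')\big\rangle\\
 =\delta_{aa'}\delta_{bb'}\int\nu(ds)\,
 K^r_s(u-u',\alpha_a-\alpha_b,z-z',y_a-y_b)\,M_s\,, \label{prop}
\end{multline}
where $\nu$ is a positive measure. Each further commuting circle contributes one more
factor $k$, with its own $r$, $u$ and $\alpha$. Inserting $t=\theta s/2$ in the heat
kernel shows that the ordinary propagator of mass $M$, with $n_0$ circles, has
\begin{equation}
 \nu(ds)\propto s^{\kappa}\,e^{-M^2\theta s/2}\,\frac{ds}{s}\,,\qquad
 \kappa=\frac12-\frac{n_0}{4}-\frac d2\,. \label{kappa}
\end{equation}
The omitted constant contains a factor $r^{-1/2}$ for each circle. We absorb it in
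the couplings, much as the dilaton absorbs a power of the radius under T-duality.

Label the vertices of $G$ by $(u_v,z_v)$ and its faces by $(\alpha_f,y_f)$. On an
oriented edge, let $u_e$ and $z_e$ be the differences head minus tail, and let
$\alpha_e$ and $y_e$ be the differences left minus right. The vertex phases combine
into the phase of (\ref{moyal}) \cite{filk}. Apart from couplings, the symmetry
factor and the area in units of $2\pi\theta$, the graph is the integral with
$\prod_e\nu(ds_e)$ of
\begin{equation}
 \CA_G(s;r;u,\alpha,z,y)=\frac{\prod_e\sqrt{s_e}}{\det(S+I)}\
 \prod_eK^r_{s_e}(u_e,\alpha_e,z_e,y_e). \label{A}
\end{equation}
The vector $(\alpha_e)$ is the cycle $\partial\alpha$, so that
\begin{equation}
 \sum_eu_e\alpha_e=0. \label{orth}
\end{equation}
Integration over the times $u_v\in[0,1]$ therefore just imposes conservation of the
integers $n_e$, and gives
\begin{equation}
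 \int du\prod_ek_{s_e/r^2}(u_e,\alpha_e)
 =r^{L-E/2}\,\frac{\prod_es_e^{1/4}}{\sqrt{\det S}}\ \CW. \label{uint}
\end{equation}
The Feynman rules thus reproduce the worldsheet factor (\ref{W}) at every loop order.

We now look for closed strings. Capping the boundaries of $\Sigma_0$ gives a closed
surface $\Sigma$. The sectors in which all $w_f$ vanish form the lattice
$H^1(\Sigma,\Z)=\Z^{2g}$. These are the vortex-free sectors. They are selected by
averaging each $\alpha_f$ over $[0,1]$, and for $F=1$ there are no others. Let $\CE$
be the restriction of $S^{-1}$ to $H^1(\Sigma,\R)$. Explicitly,
\begin{equation}
 \CE(w)=\min\Big\{\sum_e x_e^2/s_e\ :\ x\in\R^E\ \mbox{represents}\ w\Big\}.
 \label{energy}
\end{equation}
In a canonical homology basis the intersection form of $\Sigma$ is the standard
symplectic matrix $J$. By Williamson's normal form \cite{will},
\begin{equation}
 \CE=P^T\,{\rm diag}(e^{\sigma_1},\dots,e^{\sigma_g},e^{\sigma_1},\dots,e^{\sigma_g})\,P,
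 \qquad P\in Sp(2g,\R). \label{wil}
\end{equation}
Let $G^*$ be the dual graph on $\Sigma$, whose edges we identify with those of $G$.
With sums over the spanning trees ${\cal T}$ of $G$ and ${\cal T}^*$ of $G^*$, put
\begin{equation}
 \Delta=\sum_{\cal T}\prod_{e\in{\cal T}}\frac1{s_e}\,,\qquad
 \Delta^*=\sum_{{\cal T}^*}\prod_{e\in{\cal T}^*}s_e\,,\qquad \CD=\Delta\Delta^*.
\end{equation}

There are two ways to compute $\det S$. The matrix-tree theorem for $G$ gives
$\det S=\Delta\prod s_e$. Alternatively, take a basis of $H_1(G,\Z)$ made of $F-1$
face boundaries and $2g$ lifts of a basis of $H_1(\Sigma,\Z)$. The block of $S$ on
the face boundaries is the reduced Laplacian of $G^*$ with conductances $s_e$, whose
determinant is $\Delta^*$. Its Schur complement is $\CE^{-1}$, because $\CE$ is the
complementary block of $S^{-1}$. So $\det S=\Delta^*/\det\CE$. The geometric mean of
the two expressions is
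\begin{equation}
 \det S=\Big(\CD\prod_es_e\Big)^{1/2}\,e^{-\sum_i\sigma_i}. \label{detS}
\end{equation}
The form $I$ vanishes on face boundaries and equals $J$ on the lifts. Hence
$\det(1+S^{-1}I)=\det(1+\CE J)=\prod_i(1+e^{2\sigma_i})$. Combining this with
(\ref{W}), (\ref{uint}) and (\ref{detS}), and using $L-E/2-g=(F-V)/2$, we obtain the
first result.

\medskip\noindent
{\bf (I)} {\em For every connected ribbon graph and all $s_e>0$,
\begin{equation}
 \frac{\prod_e\sqrt{s_e}}{\det(S+I)}
 =\frac{1}{\sqrt\CD}\ \prod_{i=1}^g\frac1{2\cosh\sigma_i}\,. \label{sech}
\end{equation}
At $z=y=0$ the vortex-free integrand is
\begin{align}
 \int du\,d\alpha\ \CA_G&=r^{(F-V)/2}\,\CD^{-3/4}\,\CZ(\CE,r)
 \prod_{i=1}^g\frac1{2\cosh\sigma_i}\,,\label{closed}\\
 \CZ(\CE,r)&=\big(\det r^2\CE\big)^{1/4}\sum_{w\in\Z^{2g}}e^{-\pi r^2\CE(w)}.
 \nonumber
\end{align}}

The last factor of (\ref{closed}) is largest at $\sigma=0$ and decays exponentially
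in each $\sigma_i$. At $\sigma=0$ the matrix $\CE=P^TP$ is positive and symplectic,
so it has the form
\begin{equation}
 \CE(w',w'')=(w'-\bar\Omega w'')^T({\rm Im}\,\Omega)^{-1}(w'-\Omega w'')
\end{equation}
with $\Omega$ in the Siegel upper half space. Then $\CZ$ is precisely the genus $g$
winding sum of a closed string on a circle of radius $R=\beta/2\pi$, with
$R^2/\alpha'_{\rm eff}=r^2$, that is,
\begin{equation}
 \alpha'_{\rm eff}=\frac{\theta}{2\pi}\,.
\end{equation}
(We do not claim that $\Omega$ is always the period matrix of a curve.) For $g=F=1$
the condition $\sigma=0$ reads $t_{11}t_{22}-t_{12}^2=\theta^2/4$. The estimate of
\cite{kps} placed this region at $\theta^2$ instead, which is why the scale quoted
there differs from ours by a factor of two.

Formula (\ref{sech}) is even in $\sigma$, and this makes the duality exact away from
$\sigma=0$ as well. Give $G^*$ the parameters $s_e^*=1/s_e$. A cycle of $G$ is the
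same thing as a closed one-cochain of $G^*$, and the face boundaries of $G$ are the
exact cochains of $G^*$. This identification is Poincar\'e duality on $\Sigma$, and it
is represented by $\pm J$. By (\ref{energy}), the energy matrix of $G^*$ is found by
minimizing $\sum s_e\gamma_e^2$ over the cycles in a given class of $H_1(\Sigma,\R)$.
That minimum is the Schur complement $\CE^{-1}$ met above. Thus
\begin{equation}
 \CE^*=J^T\CE^{-1}J .
\end{equation}
Since $JP=P^{-T}J$, this is (\ref{wil}) with the same $P$ and with
$\sigma\to-\sigma$. Also $\Delta$ and $\Delta^*$ are interchanged, so $\CD$ is
unchanged. The Moyal factor (\ref{sech}) is therefore invariant.

For the remaining factor of (\ref{A}), Poisson resummation gives
$k_c(u,\alpha)=e^{2\pi iu\alpha}k_{1/c}(-\alpha,u)$, whence
\begin{equation}
 K^r_s(u,\alpha,z,y)=e^{2\pi iu\alpha}\,K^{1/r}_{1/s}(-\alpha,u,y,z). \label{jacobi}
\end{equation}
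Orient the dual of $e$ from the face on the right of $e$ to the face on its left.
Give $G^*$ the reversed orientation of $\Sigma$, which does not affect the Moyal
factor. Then the head of $e$ lies on the left of the dual edge, and the arguments on
the right of (\ref{jacobi}) are the edge differences of $G^*$. The phases multiply to
one by (\ref{orth}). We have proved the following.

\medskip\noindent
{\bf (II)} {\em For every connected ribbon graph, all $s_e>0$ and all labels,
\begin{equation}
 \CA_G(s;r;u,\alpha,z,y)=\CA_{G^*}(1/s;1/r;-\alpha,u,y,z). \label{main}
\end{equation}
Consequently the amplitude of $G$ at $\beta$ with the measure $\nu$ equals the
amplitude of $G^*$ at $2\pi\theta/\beta$ with the measure $\nu^*$, the image of $\nu$
under $s\to1/s$, whenever either converges absolutely. With several circles, all radii
are inverted.}

\medskip
The scale in this duality cannot be changed when $g\ge1$. Suppose we tried
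$s^*=\eta/s$ with a constant $\eta>0$. Under a common rescaling $s\to\xi s$, the Moyal
factors of $G$ and $G^*$ are powers of $\xi$ divided by
$\prod_i(\xi^2+e^{2\sigma_i})$ and $\prod_i(\xi^2+\eta^2e^{2\sigma_i})$ respectively.
They can agree up to a monomial in the $s_e$ only if their nonzero poles agree. This
forces $\eta=1$, and the transformation $c\to1/c$ of the thermal kernel then gives
$r^*=1/r$.

Let us apply (II) to the theory of \cite{fisch,kps}, which is massless, lives on
$S^1\times\R\times\R^2_\theta$, and has $\alpha=y=0$. By (\ref{kappa}) it has
$\kappa=-\frac14$. Its dual has $\kappa=+\frac14$, which is the ordinary massless
propagator on $S^1\times\R^2_\theta$. Performing the integrals over $s^*_e$, we find
that every line of $G^*$ carries
\begin{equation}
 \sum_{n\in\Z}\frac{1}{\beta^2(n+u_e)^2+\theta^2p^2+z_e^2}\,. \label{windprop}
\end{equation}
At $u_e=0$ the summand is the propagator of the winding fields of \cite{arcioni}. The
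winding states are thus the Matsubara modes of a three-dimensional field $\rho$ at the
temperature $\beta/2\pi\theta$, and they interact through ordinary Moyal vertices to
all orders. The dual is not again a $\phi^4$ theory. The field $\rho$ is a matrix whose
color label is $(u,z)$, its vertices all sit at one time and have any valence, and it
is now the faces that must be quartic.

The two-loop graph gives a simple check. After the $p_3$ integration, the result of
\cite{fisch,kps} is proportional to
\begin{equation}
 \sum_{n,n'}\int\frac{d^2p}
 {\big[p^2+(2\pi n/\beta)^2\big]^{a}\,\big[p^2+(2\pi n'/\beta^*)^2\big]^{a'}}
\end{equation}
with $(a,a')=(\frac12,1)$. The same graph in three dimensions has
$(a,a')=(1,\frac12)$, so the two integrands are exchanged by (\ref{dual}). The $p_3=0$
sector has $(a,a')=(1,1)$. It is self-dual because it pairs one three-dimensional
propagator with one four-dimensional propagator.

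A self-dual theory arises when the third space direction is also compactified. On
$T^2\times\R^2_\theta$ the massless propagator has $\kappa=0$, so $\nu=\nu^*$. This
remains true with the cutoff $\epsilon\le s\le1/\epsilon$, whose UV and IR ends are
exchanged. Take the interaction $m\int d^2u\ \tr\log(1+ix\phi)$ and average the Wilson
lines uniformly, as is appropriate for a center-symmetric holonomy at large $N$. A
graph then has the weight $m^VN^F(-x^2)^E/|{\rm Aut}\,G|$. The map $G\to G^*$ permutes
the graphs of given $g$ and $E$ and preserves $|{\rm Aut}\,G|$. So at $m=N$ every
coefficient of $\log Z$ per unit area of the Moyal plane, at each genus and each order
in $x$, is invariant under inversion of the two radii.

The duality also controls the high temperature limit. Return to one circle, with
$y=0$, and let $d\mu(s)\ge0$ be the zero temperature Schwinger integrand of $G$. By
(\ref{W}), the vortex-free contribution of $G$ to the free energy density is
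proportional to
\begin{equation}
 \int d\mu\sum_{w\in\Z^{2g}}e^{-\pi r^2\CE(w)}
 =(2\pi\theta T^2)^g\int\frac{d\mu}{\sqrt{\det\CE}}
 \sum_{w\in\Z^{2g}}e^{-\pi\CE^*(w)/r^2}.
\end{equation}
The last sum decreases to $1$ as $T$ grows. If the integral is finite at one
temperature, dominated convergence shows that it grows as $(2\pi\theta T^2)^g$, with a
coefficient given by the dual graph at zero temperature. For $g=1$ this is the $T^2$
law of Atick and Witten \cite{aw}, and it follows from duality here as it does for
closed strings. A resemblance to that law, up to a logarithm, was pointed out in
\cite{fisch}. For the massless two-loop graph without cutoffs, our coefficient is
indeed logarithmically divergent.

One might hope to avoid the exchange of labels, and to have a duality in which both
sides are ordinary $U(1)$ theories, with trivial Wilson lines and all vertices
integrated over time. The thermal factor of $G$ is then the Matsubara sum
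\begin{equation}
 \Theta_G(c)=\sum_{n\in H_1(G,\Z)}\exp\Big[-\pi\sum_ec_en_e^2\Big].
\end{equation}
Suppose that, for some exponent $a$ and some function $f$,
\begin{equation}
 \Theta_G(s/r^2)=r^{a}f(s)\,\Theta_{G^*}(r^2/s)\qquad\mbox{for all }r,s_e>0.
 \label{naive}
\end{equation}
Write $U_G(s)=\det S$. By (\ref{W}), $\Theta_G(s/r^2)$ tends to $1$ as $r\to0$ and
behaves as $r^LU_G(s)^{-1/2}$ as $r\to\infty$. The limit $r\to\infty$ of (\ref{naive})
gives $a=L$ and $f=U_G^{-1/2}$. The limit $r\to0$ then gives
\begin{equation}
 U_G(s)\,U_{G^*}(1/s)=1. \label{UU}
\end{equation}
At $s_e=1$ each factor counts spanning trees, so $G$ and $G^*$ have only one each.
Every edge of either graph is then a bridge or a self-loop, and $U$ is the product of
the parameters of the self-loops. Equation (\ref{UU}) says that $G$ and $G^*$ have the
same self-loops. But a bridge of $G$ has the same face on both sides, so it is a
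self-loop of $G^*$. Hence there are no bridges, and $V=F=1$. Conversely, if $V=F=1$,
both lattices are $\Z^E$ and (\ref{naive}) is Poisson resummation.

\medskip\noindent
{\bf (III)} {\em The relation (\ref{naive}) holds if and only if $G$ has one vertex and
one face. In the $\phi^4$ theory the only such graph is the nonplanar two-loop graph.}

\medskip
We finally go beyond perturbation theory. Let $\nu$ be a finite measure with compact
support in $(0,\infty)$, and let $h$ be an orthogonal projection of finite rank on
$L^2(\R)$. The projection confines the interaction to a finite area of the Moyal plane.
Choose $m$ points $(u_j,z_j)$ and set $\phi(j)=h\,\phi(u_j,z_j)\,h$. These are finite
Hermitian Gaussian matrices, with covariance (\ref{prop}). Let $\rho$ be the $m\times m$
free field at the inverse temperature $\beta^*$, with the measure $\nu^*$, the Wilson
lines $u_j$ and the transverse positions $z_j$. Set $\rho(a)=h\,\rho(-\alpha_a,y_a)\,h$
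for $a=1,\dots,N$.

The operator form of the invariance of the Moyal factor is a Fierz identity, familiar
in phase space analysis. It follows from the orthogonality relation \cite{folland}
\begin{equation}
 \int\frac{\theta\,d^2q}{2\pi}\,(v_1,W(q)v_2)\,(v_3,W(-q)v_4)=(v_1,v_4)(v_3,v_2).
\end{equation}
Replace $v_1$ and $v_2$ by $W(p)v_1$ and $W(p)v_2$, and use
$W(-p)W(q)W(p)=e^{i\theta p\wedge q}W(q)$. This gives
\begin{multline}
 \int\frac{\theta\,d^2q}{2\pi}\,e^{i\theta p\wedge q}\,(v_1,W(q)v_2)\,(v_3,W(-q)v_4)\\
 =(v_1,W(-p)v_4)\,(v_3,W(p)v_2).
\end{multline}
Now integrate over $p$ with the weight $s^{-1/2}e^{-\theta p^2/2s}\,\theta\,d^2p/2\pi$,
whose Fourier transform is $\sqrt s\,e^{-\theta sq^2/2}$. The result is
\begin{equation}
 (v_1\otimes v_3,\ M_s\,v_2\otimes v_4)=(v_1\otimes v_3,\ M_{1/s}\,v_4\otimes v_2).
 \label{fierz}
\end{equation}

For vectors $\chi_{ja}$ in the range of $h$, consider the two variances
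\begin{equation}
 Q(\chi)=\Big\langle\Big[\sum_{j,a,b}\big(\chi_{ja},\phi_{ab}(j)\chi_{jb}\big)\Big]^2\Big\rangle,
 \quad
 Q^*(\chi)=\Big\langle\Big[\sum_{a,j,k}\big(\chi_{ja},\rho_{jk}(a)\chi_{ka}\big)\Big]^2\Big\rangle .
\end{equation}
With the notation $u_{jk}=u_j-u_k$, and likewise for the other labels, they are
\begin{align}
 Q&=\sum_{j,k,a,b}\int\nu(ds)\,K^r_s(u_{jk},\alpha_{ab},z_{jk},y_{ab})\,
 (\chi_{ja}\otimes\chi_{kb},M_s\,\chi_{jb}\otimes\chi_{ka}),\nonumber\\
 Q^*&=\sum_{j,k,a,b}\int\nu(ds)\,K^{1/r}_{1/s}(-\alpha_{ab},u_{jk},y_{ab},z_{jk})\,
 (\chi_{ja}\otimes\chi_{kb},M_{1/s}\,\chi_{ka}\otimes\chi_{jb}).
\end{align}
By (\ref{jacobi}) and (\ref{fierz}), corresponding terms differ only by the phase
$e^{2\pi iu_{jk}\alpha_{ab}}$. This phase is exactly what a rotation of each $\chi_{ja}$
produces:
\begin{equation}
 Q(\chi)=Q^*(\chi'),\qquad \chi'_{ja}=e^{-2\pi iu_j\alpha_a}\chi_{ja}. \label{QQ}
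\end{equation}

Introduce couplings $X={\rm diag}(x_j)$ and $\tilde X={\rm diag}(\tilde x_a)$ with
positive entries. Let the $\chi_{ja}$ be independent complex Gaussian vectors whose
components have variance $x_j\tilde x_a$. The average over $\chi$ of
$\exp[-i\sum(\chi_{ja},\phi_{ab}(j)\chi_{jb})]$ is
$\prod_j\det(1+ix_j\tilde X\phi(j))^{-1}$. Since the integrand has modulus one, we may
average over $\phi$ first, which gives $e^{-Q/2}$. The same steps for $\rho$ give
$e^{-Q^*/2}$. The measure for $\chi$ is invariant under the rotation in (\ref{QQ}), so
the two results are equal.

The argument can be repeated with Grassmann vectors. It then gives determinants
instead of their inverses, and the couplings may be any complex numbers. Reordering the
four Grassmann factors in (\ref{fierz}) changes (\ref{QQ}) into $Q(\chi)=-Q^*(\chi')$,
and this sign is compensated by a factor $i$ in the coupling on one side. We conclude:

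\medskip\noindent
{\bf (IV)} {\em For all $N$, $m$, $h$ and $\beta$, all labels and all positive couplings,
\begin{equation}
 \Big\langle\prod_{j=1}^m\det\big(1+ix_j\tilde X\phi(j)\big)^{-1}\Big\rangle_{\beta,\nu}
 =\Big\langle\prod_{a=1}^N\det\big(1+i\tilde x_aX\rho(a)\big)^{-1}\Big\rangle_{\beta^*,\nu^*}.
 \label{bos}
\end{equation}
Both sides converge absolutely and lie in $(0,1]$. For all complex couplings,
\begin{equation}
 \Big\langle\prod_{j=1}^m\det\big(1+x_j\tilde X\phi(j)\big)\Big\rangle_{\beta,\nu}
 =\Big\langle\prod_{a=1}^N\det\big(1+i\tilde x_aX\rho(a)\big)\Big\rangle_{\beta^*,\nu^*}.
 \label{fer}
\end{equation}}

When $h$ has rank one and all labels vanish, (\ref{fer}) reduces to the duality of
Gaussian matrix models \cite{bh}. For a self-dual example, take the massless field on
$T^2\times\R^2_\theta$ with $\epsilon\le s\le1/\epsilon$. Let $m=N=\ell^2$, let both
the $u_j$ and the $\alpha_a$ run over the grid $(\ell^{-1}\Z/\Z)^2$, and make all
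couplings equal. The grid is invariant under a change of sign. An integer shift of a
time only conjugates the field by a diagonal unitary matrix, so it does not affect the
determinants. The two sides of (\ref{bos}) are therefore the same model. If the spatial
circle has circumference $\sqrt{2\pi\theta}$, its partition function obeys
\begin{equation}
 Z(\beta)=Z(2\pi\theta/\beta)
\end{equation}
at every coupling and every $\ell$.

The $\phi^4$ theory itself is reached as a limit. Take $N=1$, $\tilde X=1$ and the
interaction $\lambda\int du\,dz\ \tr\,(h\phi h)^4$, with $\lambda>0$ and $z$ in a bounded
interval. The Riemann sums of the interaction converge in the mean, because the
covariance is continuous. They are nonnegative, so the corresponding partition functions
converge as well. Fix a Riemann sum with cells of size $\delta$, and choose
$\varepsilon>0$ so small that $\exp[\varepsilon\sum_j\tr\,\phi(j)^2]$ has a finite
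expectation. Polynomials are dense for a Gaussian weight \cite{lub}, so there are
polynomials $p_n$ with $p_n(0)=1$ and
\begin{equation}
 \sup_{x\in\R}\ e^{-\varepsilon x^2}\,\big|p_n(x)-e^{-\lambda\delta x^4}\big|\to0 .
\end{equation}
By dominated convergence, $\langle\prod_j\det p_n(\phi(j))\rangle$ tends to the partition
function of the Riemann sum. Each $p_n$ is a product of factors $1+x_lx$, so (\ref{fer})
applies. At any positive coupling, the cutoff thermal $\phi^4$ partition function is thus
an iterated limit of expectation values of a single determinant, $\det(1+iX\rho)$, of a
free winding field at $\beta^*$.

The scale $\alpha'_{\rm eff}=\theta/2\pi$ found here is the value that \cite{iikk}
proposed from supergravity and Morita equivalence. In the present setting it is forced by
the nonplanar graphs, and the duality that it governs is exact. We have not removed the
cutoffs in (IV), and (II) does not cure the divergences of individual graphs; it maps the
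UV divergences of $G$ to the IR divergences of $G^*$. It would be interesting to know
whether the self-dual model can be renormalized in a way that preserves the duality.

\end{document}
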